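# Gluing arbitrary families of instantons: a Mittag-Leffler theorem and an Oka principle on open four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto glued infinitely many instantons on a chain of closed 4-manifolds, assuming that the data are of finite type, that the instantons are irreducible and unobstructed, and that the necks are small. We prove a gluing theorem with none of these assumptions. It holds on every open oriented Riemannian 4-manifold, for every compact semisimple structure group, and with any compact metrizable parameter space. We also determine the topology of the space of all anti-self-dual connections on a bundle over such a manifold. It is a deformation retract of the space of all connections, and it is homeomorphic to Hilbert space.

## 1. Introduction

Throughout, $X$ is a connected, non-compact, oriented Riemannian 4-manifold without boundary. We assume neither completeness nor bounded geometry. The group $G\neq1$ is compact, connected and semisimple. Connections are smooth, and $A$ is *ASD* if $F_A^+=0$.

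### 1.1 Previous results

Tsukamoto [Ts1, Theorems 2.7 and 2.8] considers $SU(2)$ or $SO(3)$ instantons $A_i$ on closed manifolds $X_i$, $i\in\mathbb Z$. Only finitely many different data may occur, and each $A_i$ must be irreducible and acyclic (or regular). For small necks he constructs ASD connections on $\#_iX_i$ that are $L^p$-close to $A_i$ on each summand. They are parametrized injectively by the gluing parameters modulo the centre. He describes this as an analogue of the Mittag-Leffler theorem.

Infinite gluing was later developed on sums of 4-spheres along Cayley graphs [Ts2] and on $S^3\times\mathbb R$ [MT2], in order to study mean dimension; see also [MT1]. Duncan and Hambleton [DH] prove gluing and existence theorems on manifolds with cylindrical ends. Tsukamoto [Ts3] found an open 4-manifold with no non-flat ASD connection of finite energy. He asked whether some oriented Riemannian 4-manifold has no non-flat ASD connection at all [Ts3, Remark 1.2].

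On closed manifolds, Taubes proved that instantons exist [Ta1], and that their moduli spaces capture the topology of the space of connections modulo gauge in the limit of large charge [Ta2]. Donaldson [Do] proved a Runge theorem, which approximates a local $SU(2)$ instanton by global ones of large charge.

### 1.2 Results

A *compact family of bundles* $(P_q)_{q\in Q}$ is given by a compact metrizable space $Q$, a fixed open cover of $X$, and $G$-valued transition functions that depend continuously on $q$ in $C^\infty_{\rm loc}$. Continuity of families of connections or gauge transformations refers to these local trivializations.

**Theorem A (Mittag-Leffler theorem with parameters).** Let $A_q$ be a continuous family of connections on a compact family $P_q$. Let $\{K_i\}$ be a locally finite, possibly empty, collection of disjoint compact sets. Suppose that all $A_q$ are ASD on a fixed neighbourhood of $K=\bigcup K_i$. Let $k_i\in\mathbb N$, $\varepsilon_i>0$ and $1\le p<2$, and let $w>0$ be a continuous function on $X$.

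Then there are continuous families of ASD connections $B_q$ on $P_q$, and of gauge transformations $g_q$ defined near $K$, such that:

1. $\|g_q^*B_q-A_q\|_{C^{k_i}(K_i)}<\varepsilon_i$ for all $i$ and $q$;
2. $\|w(B_q-A_q)\|_{L^p(X)}<1$ for all $q$;
3. every $B_q$ has infinite energy, and for $q\ne q'$ the connections $B_q$ and $B_{q'}$ are not gauge equivalent, even outside a compact set.

In particular, every $G$-bundle over $X$ carries ASD connections of infinite energy. Together with [Ta1], this answers Tsukamoto's question in the negative.

Now consider the setting of [Ts1]. Let $X_i$ be closed connected oriented Riemannian 4-manifolds, flat near marked points $x_i^L\ne x_i^R$. Flatness serves only to define the conformal connected sum. Let $A_i$ be an ASD connection on a $G$-bundle $E_i\to X_i$.

Fix $N>1$. Identify the annuli $N^{-1}\sqrt{\lambda_i}<|x|<N\sqrt{\lambda_i}$ about $x_i^R$ and $x_{i+1}^L$ by $x\mapsto\lambda_i\bar x/|x|^2$. This gives $X=\#_iX_i=\bigcup U_i$, where $U_i$ is $X_i$ minus the two inner balls. The spheres $|x|=\sqrt{\lambda_i}$ cut $X$ into disjoint open pieces $V_i\subset U_i$. Using radial gauges, a gluing parameter $\rho\in G^{\mathbb Z}$ defines a bundle $E(\rho)\to X$. Write $[\rho]$ for its image in $(G/Z(G))^{\mathbb Z}$.

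**Corollary B.** Let the data $(X_i,E_i,A_i)$ be arbitrary, and let the $\lambda_i$ be any neck sizes for which the sum is defined. Given compact sets $K_i\subset V_i$ and numbers $k_i,\varepsilon_i$, there is a continuous family of infinite energy ASD connections $B(\rho)$ on $E(\rho)$ such that:

1. after a gauge transformation near $K_i$, $B(\rho)$ is within $\varepsilon_i$ of $A_i$ in $C^{k_i}(K_i)$;
2. $B(\rho)$ and $B(\rho')$ are gauge equivalent if and only if $[\rho]=[\rho']$.

Moreover, given $1\le p<2$, there are $\bar\lambda_i>0$ such that, if $\lambda_i\le\bar\lambda_i$ for all $i$, one can also arrange

3. $\|B(\rho)-A_i\|_{L^p(U_i)}<\varepsilon_i$ for all $i$ and $\rho$.

The next theorem describes all ASD connections, rather than one family of them. For a $G$-bundle $P\to X$, let $\mathcal A$ be the space of connections with the $C^\infty_{\rm loc}$ topology, and let $\mathcal Z\subset\mathcal A$ be the ASD connections.

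**Theorem C (Oka principle).**

1. For every $1\le p<2$ and every continuous $w>0$, there is a continuous retraction $\Pi:\mathcal A\to\mathcal Z$ with $\|w(\Pi A-A)\|_{L^p(X)}<1$ for all $A\in\mathcal A$.
2. $\mathcal Z$ is a strong deformation retract of $\mathcal A$, and $\mathcal Z$ is homeomorphic to $\ell^2$.

Consequently the homotopy quotient of $\mathcal Z$ by the gauge group $\mathcal G$ is weakly equivalent to $B\mathcal G$. This is a counterpart of [Ta2] that needs no stabilization.

### 1.3 What is new, and credit for the method

Corollary B removes the finite type, irreducibility and unobstructedness assumptions of [Ts1]. Its first two conclusions also remove the small neck assumption, and give $C^k$ control outside arbitrarily thin shells. Theorem A removes the connected sum structure. To my knowledge, the parametric statement, the global estimate A(2), and Theorem C are new. For a single $SU(2)$ connection, one would expect A(1) to follow also from [Do] by exhaustion, and I do not claim that case as the main novelty.

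This generality has a price. The construction inserts extra instantons outside $K$, so it gives no uniform curvature bound. Under its hypotheses, [Ts1] obtains B(3) for every finite $p$. Section 8 shows that without such hypotheses B(3) is false for $p\ge4$. I do not decide B(3) for $2\le p<4$. In Theorems A and C, the range $p<2$ is sharp.

Cancelling $F^+$ with many small instantons, and solving the equation in norms built from the scalar Green function, are ideas of Taubes [Ta1, Ta2] and Donaldson [Do]. Adding one "primitive" error at a time imitates Nash's $C^1$ embedding argument. The form of Theorem C is suggested by Oka theory, in particular by Lárusson [La].

Two further points drive the proof. Unique continuation removes all obstructions on a domain with boundary, uniformly in the number of instantons. Also, instantons can be created continuously on a fixed bundle by moving them in from outside the domain.

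## 2. Notation

A *domain* is a compact connected smooth codimension-zero submanifold of $X$. A compact set $L$ is *Runge* if no component of $X\setminus L$ is relatively compact.

In Sections 2–5 we fix a domain $W$, a compact family $P_q$, and $p\in[3/2,2)$. Smaller $p$ then follow by Hölder's inequality. Norms are taken over $W$ unless indicated, and $\|\cdot\|_s$ is the $L^s$ norm.

Let $\mathcal A(W)$ be the space of pairs $(q,A)$, where $A$ is a connection on $P_q|_W$, with the $C^\infty$ topology. Let $\mathcal Z(W)$ be its ASD subset. All constructions preserve $q$, so we omit it. We use a continuous family of reference connections $A^{\rm ref}$, with covariant derivative $\nabla$, to define norms, and we put $\|A\|_{C^k}=\|A-A^{\rm ref}\|_{C^k}$. Locally in $q$, the bundles $P_q|_W$ are isomorphic by isomorphisms continuous in $q$. So in arguments about continuity or subsequences we may regard the bundle as fixed.

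Let $\Gamma$ be the Dirichlet Green function of the scalar Laplacian $\Delta=d^*d$ on $W$. It satisfies $0\le\Gamma(x,y)\le C\operatorname{dist}(x,y)^{-2}$. For bounded measurable sections put
$$\|e\|_*=\|e\|_1+\sup_x\int_W\Gamma(x,y)|e(y)|\,dy,\qquad \|f\|_-=\sup_{\|v\|_{C^1}\le1}\Big|\int_W\langle f,v\rangle\Big|.$$
Then
$$\|e\|_*\le C\|e\|_3,\qquad \int|e|v^2\le2\|e\|_*\int|dv|^2\quad\text{for }v\in H^1_0(W).\tag{2.1}$$
The first inequality is Hölder's. For the second, let $e\neq0$ and put $\varphi=\|e\|_*+\Delta^{-1}|e|$. Then $0<\varphi\le2\|e\|_*$, and
$$\int|e|v^2/\varphi=\int\langle d\varphi,d(v^2/\varphi)\rangle\le\int|dv|^2.$$

Constants $C$ depend only on the fixed data. Constants $C_b$ may also depend on a bound $b$.

## 3. Changing $F^+$ by inserting instantons

### 3.1 One instanton

Identify $\mathbb R^4$ with $\mathbb H$ and $SU(2)$ with the unit quaternions. Put $r=|y|$, $\vartheta=\operatorname{Im}(y\,d\bar y)$ and $\omega=dy\wedge d\bar y$. The three components of $\omega$ form a basis of $\Lambda^+$, and
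$$(dr\wedge\vartheta)^+=\tfrac r4\,\omega.$$
The standard ASD instanton of scale $\mu$, in singular gauge, is
$$I_\mu=\frac{\mu^2\vartheta}{r^2(\mu^2+r^2)},\qquad |F_{I_\mu}|\le\frac{C\mu^2}{(\mu+r)^4}.$$
The gauge transformation $y/|y|$ takes it to the smooth form $\operatorname{Im}(\bar y\,dy)/(\mu^2+r^2)$.

Fix a smooth non-increasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\kappa_R=-\chi'(r/R)/(4Rr^3)$. Then
$$0\le\kappa_R\le CR^{-4},\qquad\int_{\mathbb R^4}\kappa_R=\pi^2/2.$$

Take oriented coordinates $y$ on $X$ that are orthonormal at $y=0$, a local trivialization, and a homomorphism $\iota:SU(2)\to G$. Suppose that the connection form $A$ is bounded by $b$ in $C^1$, that $2\mu\le R\le1$, and that $\mu^2\le R^3$. Define
$$A'=(1-\chi(r/\mu))A+\chi(r/R)\,\iota_*I_\mu.\tag{3.1}$$
With $E_\mu=\mu^2(\mu+r)^{-3}1_{\{r\le R\}}$, we claim that away from the centre
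$$F^+_{A'}=F_A^+-\mu^2\kappa_R\,\iota_*\omega+O(C_bE_\mu).\tag{3.2}$$
Expanding the curvature of (3.1) gives the following terms.

- Cutting off $A$ contributes $O(\mu^{-1})$ on $r\le\mu$.
- The cross term is $O(|I_\mu|)$ and is supported in $r\ge\mu/2$.
- The Riemannian and Euclidean self-dual projections differ by $O(r)$, so $\chi F_{I_\mu}$ contributes $O(r\mu^2(\mu+r)^{-4})$.
- The term $(\chi^2-\chi)I_\mu\wedge I_\mu$ is $O(\mu^4R^{-6})$ on $R/2\le r\le R$.
- The term $d(\chi(r/R))\wedge I_\mu$ has self-dual part $-\mu^2\kappa_R\omega+O(\mu^4R^{-6}+\mu^2R^{-3})$ on the same shell.

Every error is $O(E_\mu)$, which proves (3.2). Also $|A'-A|\le C_b\mu^2r^{-1}(\mu+r)^{-2}$. Scaling gives
$$\|A'-A\|_p^p\le C_b\mu^{4-p},\qquad\int E_\mu\le C\mu^2R,\qquad\sup_x\int\frac{E_\mu(y)}{|x-y|^2}\,dy\le C\mu.\tag{3.3}$$

### 3.2 Primitive sections

Let $U$ be a relatively compact coordinate patch with a trivialization of the $P_q$ and an oriented orthonormal coframe $\theta$, regarded as an $\mathbb H$-valued 1-form. We assume that these data extend past $\bar U$. A *primitive section* is a section of $\Lambda^+\otimes\operatorname{ad}P$ over $U$ of the form $\xi=-\iota_*(\theta\wedge\bar\theta)$.

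As $\iota$ varies, the elements $-\iota_*\omega$ generate $\Lambda^+\otimes\mathfrak g$ as a convex cone. Indeed, composing $\iota$ with inner automorphisms of $SU(2)$ gives a copy of $SO(3)$ in the space $\Lambda^+\otimes\iota_*\mathfrak{su}(2)$ of $3\times3$ matrices. The group $SO(3)$ spans this space. Its cone is closed under negation, because the three diagonal half-turns sum to $-1$. Finally, the root subalgebras $\mathfrak{su}(2)$ span $\mathfrak g$.

Fix a basis of $\Lambda^+\otimes\mathfrak g$, and write each basis vector and its negative as a non-negative combination of such elements. Given a section $\sigma$ over $W$, apply a fixed partition of unity and split each coordinate into its positive and negative parts. This gives fixed primitive sections $\xi_1,\dots,\xi_J$, on patches $U_1,\dots,U_J$, with
$$\sigma=\sum_{\nu=1}^Jt_\nu(\sigma)\,\xi_\nu,\qquad t_\nu(\sigma)\ge0,\qquad\|t_\nu(\sigma)\|_{\rm Lip}\le C\|\sigma\|_{C^1}.\tag{3.4}$$
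Here the Lipschitz norm includes the supremum norm. The function $t_\nu(\sigma)$ vanishes outside $U_\nu$ and wherever $\sigma$ does. It depends continuously on $\sigma$ in $C^0$.

### 3.3 The splicing lemma

**Lemma 1.** Let $L_0\subset L\subset\operatorname{int}W$ be compact, with $L_0$ Runge. Let $\xi$ be primitive on $U$, and let $b,\delta>0$. Consider pairs $(A,t)$ such that $A\in\mathcal A(W)$, $\|A\|_{C^1}\le b$, $t\ge0$, $\|t\|_{\rm Lip}\le b$, and $t=0$ on $L$ and outside $U$. Give the functions $t$ the $C^0$ topology.

There is a continuous map $(A,t)\mapsto B\in\mathcal A(W)$, with $C^1$-bounded image, such that:

(a) $\|B-A\|_p\le\delta$.

(b) $F_B^+=F_A^++t\xi+f+e$, where $\|f\|_\infty\le C\|t\|_\infty$, $\|f\|_-\le\delta$ and $\|e\|_*\le\delta$. The constant $C$ is independent of $b$ and $\delta$.

(c) $B=h^*A$ near $L$. The gauge transformation $h$ is defined near $L$, depends only on $q$ and does so continuously, and equals $1$ near $L_0$.

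(d) If $L_0=L$, then $B=A$ whenever $t=0$.

*Proof.* We choose small numbers $\tau$, $r_0$ and $\mu_0$, in that order.

**Step 1: a lattice.** Divide the coordinate space of $U$ into cubes of side $\tau$. Keep the closed cubes contained in the open set $O=(U\cap\operatorname{int}W)\setminus L$. The volume of the uncovered part of $O$ tends to $0$ with $\tau$.

At the centre $z$ of a kept cube, take the affine coordinate $y$ with $y(z)=0$ and $dy=\theta(z)$. For a fixed $c>0$ and $R_0=c\tau$, the ball $D_z=\{|y|\le R_0\}$ lies inside the cube. Let $v_z$ be the $y$-volume of the cube. Define $\mu_z\geq 0$ and $f$ by
$$\tfrac{\pi^2}2\mu_z^2=t(z)v_z,\qquad f=\Big(\sum_z\mu_z^2\kappa_{R_0}-t\Big)\xi,$$
where each $\kappa_{R_0}$ is centred at the corresponding $z$. Then $\mu_z^2\le C\|t\|_\infty\tau^4$, and so $\|f\|_\infty\le C\|t\|_\infty$.

Let $\|v\|_{C^1}\le1$. The functions $t$ and $\langle\xi,v\rangle$ and the volume density vary by $O(C_b\tau)$ on a cube. By the choice of $\mu_z$, the integral of $\langle f,v\rangle$ over a kept cube is therefore $O(C_b\tau^5)$. There are $O(\tau^{-4})$ cubes, and $t=0$ almost everywhere outside $O$. Hence $\|f\|_-\to0$ as $\tau\to0$, uniformly in $t$.

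Suppose we perform (3.1) with parameters $(\mu_z,R_0)$ in any subcollection of the balls with $\mu_z>0$. By (3.3), the $p$-th power of the $L^p$ change is at most $C_b\tau^{4-2p}$. In (3.2) we may replace $-\iota_*\omega$ by $\xi$, since they differ by $O(r)$. The remaining error is bounded by $C_b\sum_zE_{\mu_z}$, and
$$\Big\|\sum_zE_{\mu_z}\Big\|_*\le C_b\tau.$$
To see this, note that each summand has integral at most $C_b\tau^5$. In the Green integral at $x$, the boundedly many cubes within distance $C\tau$ of $x$ contribute $C_b\tau^2$, by (3.3). The others contribute at most $C_b\sum_z\tau^5\operatorname{dist}(x,z)^{-2}\le C_b\tau$.

Fix $\tau$ so small that the conditions for (3.2) hold, and that $\|f\|_-$, the $L^p$ change and the $\|\cdot\|_*$ error are all below $\delta/3$.

**Step 2: tubes.** Since $L_0$ is Runge, each $z$ can be joined to a point outside $W$ by an embedded arc avoiding $L_0$ and the other balls. We take the arcs disjoint, and let each begin along the positive real $y$-axis.

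Near each arc, choose coordinates that agree with $y$ near $z$ and in which the arc is $[0,T]\subset\mathbb R\subset\mathbb H$. Choose a trivialization there that agrees with the given one near $z$ and is continuous in $q$. For example, use radial parallel transport for $A^{\rm ref}$ and adjust it near $z$ with a cut-off. Pick $T'<T$ such that $[T',T]$ lies outside $W$.

For $s\in[0,T']$, apply Gram–Schmidt at the point $s$, starting with the direction of the arc. This gives affine coordinates $y^s$, centred and orthonormal at $s$ and smooth in $s$. The rest of the arc lies on their positive real axis, and $y^0=y$ near $z$.

Fix a smooth map $H:\mathbb H\setminus0\to SU(2)$ with these properties:

- $H=y/|y|$ near $0$;
- $H=1$ outside $\{|\operatorname{Im}y|<1,\ \operatorname{Re}y>-1\}$;
- $H$ is independent of $\operatorname{Re}y$ for $\operatorname{Re}y\ge1$.

Such a map exists. The boundary of $[-1,1]\times D^3$ has a degree one map to $S^3$ equal to $1$ off the interior of the top face, and this map is homotopic to $y/|y|$.

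Put $h_s=\iota(H(y^s/r_0))$ along the arc, and extend it by $1$. For small $r_0$ this is a smooth gauge transformation on $W$ minus the point $s$, because the far end of its support lies outside $W$. It is supported in a tube of radius $O(r_0)$ about the arc. These tubes are disjoint, and each misses $L_0$ and the other balls.

Let $h$ be the product of the $h_s$ over all arcs, for any choices of $s$, and let $\mathcal T$ be the union of the tubes. We have $|dh_s|\le C'(r_0^{-1}+|y^s|^{-1})$. With (2.1), this gives
$$\|h^*A-A\|_p^p\le C'r_0^{3-p},\qquad\|1_{\mathcal T}\|_*\le C'r_0,\tag{3.5}$$
where $C'$ depends on $b$ and the arcs, but not on $r_0$.

**Step 3: definition of $B$.** For each $z$ put $\mu=\max(\mu_z,\mu_0)$, and choose $s$ and $R$ as follows.

- If $L_0\ne L$, put $s=0$ and $R=R_0$.
- If $L_0=L$, put $s=T'\max(0,1-\mu_z/\mu_0)$. Let $R\in[r_0,R_0]$ be a continuous function of $\mu_z$, equal to $r_0$ for $\mu_z\le\mu_0$ and to $R_0$ for $\mu_z\ge2\mu_0$.

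Perform (3.1) at the point $s$ with parameters $(\mu,R)$. When $s=0$, use the coordinates and trivialization on $D_z$. When $s>0$, so that $R=r_0$, use $y^s$ and the trivialization along the arc. For small $r_0$ the two prescriptions agree at $s=0$, $R=r_0$. The modifications for different $z$ have disjoint supports. Call the result $A'$, and put $B=h^*A'$.

For small $\mu_0$, on $|y^s|<\mu_0/2$ the form $B$ is the standard instanton in its smooth gauge. Thus $B$ is a smooth connection on the original bundle, and it depends continuously on $(A,t)$. It is bounded in $C^1$, because $(s,\mu,R)$ ranges over a compact set with $\mu\ge\mu_0$.

Property (c) holds by construction. If $L_0=L$ and $t=0$, then $s=T'$ on every arc, so all modifications lie outside $W$. This proves (d).

**Step 4: estimates.** The centres with $\mu_z\ge2\mu_0$ were treated in Step 1. Consider the others, with $\tau$ and $r_0$ fixed. By (3.2) and (3.3), their contributions to $\|A'-A\|_p$ and $\|F^+_{A'}-F_A^+\|_*$ tend to $0$ with $\mu_0$. So do the $\|\cdot\|_*$ norms of their terms $\mu_z^2\kappa_{R_0}\xi$ in $f$. For small $\mu_0$ we therefore have
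$$\|A'-A\|_p\le\tfrac23\delta,\qquad F_{A'}^+=F_A^++t\xi+f+e',\qquad\|e'\|_*\le\tfrac23\delta.$$

Now $B-A=(h^*A-A)+\operatorname{Ad}(h^{-1})(A'-A)$ and $F_B^+=\operatorname{Ad}(h^{-1})F_{A'}^+$. The section $F_A^++t\xi+f$ is bounded by $C_b$, so the identity in (b) holds with $|e|\le|e'|+C_b1_{\mathcal T}$. By (3.5), choosing first $r_0$ and then $\mu_0$ small gives (a) and (b). ∎

## 4. Solving the ASD equation

Fix $k\ge1$. Call $(A,B)$ a *$(b,\delta)$-pair* if
$$\|A\|_{C^{k+2}}\le b,\qquad\|B-A\|_{3/2}\le\delta,$$
$$F_B^+=f+e,\qquad\|f\|_\infty\le b,\qquad\|f\|_-\le\delta,\qquad\|e\|_*\le\delta.$$
No bound on $F_B^-$ is assumed.

In this section $u$ denotes a section of $\Lambda^+\otimes\operatorname{ad}P$ vanishing on $\partial W$. Put
$$D_B=d_B^+d_B^*,\qquad\|u\|_B=\|u\|_\infty+\big\||\nabla_Bu|^2\big\|_*^{1/2}.$$
The Weitzenböck formula on self-dual forms [FU, Chapter 6] involves only the self-dual part of the curvature of $B$:
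$$2D_B=\nabla_B^*\nabla_B+\mathcal R_B,\qquad|\mathcal R_Bu|\le C(1+|F_B^+|)|u|.\tag{4.1}$$

**Lemma 2.** Fix $b$. For all sufficiently small $\delta$ and all $(b,\delta)$-pairs, the Dirichlet problem for $D_B$ is uniquely solvable, and
$$\|D_B^{-1}\phi\|_B\le C_b\|\phi\|_*\tag{4.2}$$
for smooth $\phi$. Moreover, $\|D_B^{-1}F_B^+\|_B\to0$ as $\delta\to0$, uniformly over such pairs.

*Proof.* **Compactness.** Let $(A_n,B_n)$ be $(b,\delta_n)$-pairs with $\delta_n\to0$, and suppose that $\|\nabla_{B_n}u_n\|_2$ is bounded. By the Kato and Sobolev inequalities, $u_n$ is bounded in $L^4$. Since $B_n-A^{\rm ref}$ is bounded in $L^{3/2}$, it follows that $\nabla u_n$ is bounded in $L^{12/11}$. By Rellich's theorem a subsequence converges in $L^1$. By the $L^4$ bound it also converges in $L^3$.

**Coercivity.** By (4.1), (2.1) and Kato's inequality,
$$\|\nabla_Bu\|_2^2\le2\|d_B^*u\|_2^2+C_b\|u\|_2^2+C\delta\|\nabla_Bu\|_2^2.$$
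For small $\delta$ we absorb the last term. We claim that, for small $\delta$,
$$\|u\|_2^2\le C_b\|d_B^*u\|_2^2=C_b\int\langle D_Bu,u\rangle.\tag{4.3}$$

Otherwise there are pairs with $\delta_n\to0$ and sections with $\|u_n\|_2=1$ and $\|d_{B_n}^*u_n\|_2\to0$. Then $\|\nabla_{B_n}u_n\|_2$ is bounded. After passing to a subsequence, $u_n\to u$ in $L^3$ with $\|u\|_2=1$, and $A_n\to A$ in $C^2$.

Extend $A$ to a $C^2$ connection over $X$, and extend $u_n$ and $u$ by zero. Since $u_n$ vanishes on $\partial W$,
$$\|d_A^*u_n\|_{L^1(X)}\le\|d_{B_n}^*u_n\|_1+C\|B_n-A\|_{3/2}\|u_n\|_3\to0.$$
Thus $d_A^*u=0$, and hence $D_Au=0$, on all of $X$. By elliptic regularity $u$ is $C^2$, and locally its components satisfy $|\Delta u|\le C(|u|+|\nabla u|)$.

Aronszajn's theorem [Ar] says that a solution of such an inequality on a connected manifold vanishes identically if it vanishes on a non-empty open set. Since $u=0$ on $X\setminus W$, this is a contradiction. So (4.3) holds, and the self-adjoint elliptic Dirichlet problem is uniquely solvable.

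**The pointwise estimate.** Let $D_Bu=\phi$. By (4.1),
$$\tfrac12\Delta|u|^2+|\nabla_Bu|^2\le2|\phi||u|+C(1+b+|e|)|u|^2.$$
Integrate against $\Gamma(x,\cdot)$ and against $1$. Both $|u|^2$ and its derivative vanish on $\partial W$, so (2.1) gives
$$\|u\|_B^2\le C\big\||\phi||u|\big\|_*+C\delta\|u\|_\infty^2+C_b\|u\|_6^2.$$
For any $\gamma>0$ we have $\|u\|_6^2\le\gamma\|u\|_\infty^2+C_\gamma\|u\|_2^2$. Absorbing the small terms and using (4.3), we obtain
$$\|u\|_B^2\le C_b\big\||\phi||u|\big\|_*.\tag{4.4}$$
This implies (4.2).

**Smallness.** Take $(b,\delta_n)$-pairs with $\delta_n\to0$, and put $u_n=D_{B_n}^{-1}(f_n+e_n)$. By (4.2), $\|u_n\|_{B_n}$ is bounded, so a subsequence of $u_n$ converges in $L^3$.

The $f_n$ are uniformly bounded and $\|f_n\|_-\to0$, so $f_n\to0$ weakly in $L^2$. Also $\|e_n\|_1\to0$, and the $u_n$ are uniformly bounded. Hence $\int\langle f_n+e_n,u_n\rangle\to0$. By (4.3), the $L^3$ limit of $u_n$ is zero. Now (4.4) gives
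$$\|u_n\|_{B_n}^2\le C_b\big(\|u_n\|_3+\delta_n\|u_n\|_\infty\big)\to0.$$
Every sequence has such a subsequence, which proves the uniform statement. ∎

**Lemma 3.** Let $K\subset\operatorname{int}L$ and $L\subset\operatorname{int}W$ be compact, and let $b,\eta>0$. There is $\delta>0$ such that every $(b,\delta)$-pair determines a connection $\Psi(B)\in\mathcal Z(W)$ with these properties.

(a) $\Psi(B)$ depends only on $B$, not on $A,b,\delta$. It is continuous on the set of $B$ occurring in $(b,\delta)$-pairs. If $B$ is ASD, then $\Psi(B)=B$.

(b) $\|\Psi(B)-B\|_2\le\eta$.

(c) If $F_A^+=0$ on $L$ and $B=h^*A$ near $L$, then $\|(h^{-1})^*\Psi(B)-A\|_{C^k(K)}\le\eta$.

*Proof.* Put $\mathcal N(u,v)=\frac12[d_B^*u\wedge d_B^*v]^+$. The connection $B+d_B^*u$ is ASD precisely when
$$D_Bu+\mathcal N(u,u)=-F_B^+.\tag{4.5}$$
By Cauchy–Schwarz, $\|\mathcal N(u,v)\|_*\le C\|u\|_B\|v\|_B$. Define smooth sections by
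$$u_0=0,\qquad u_{j+1}=-D_B^{-1}\big(F_B^++\mathcal N(u_j,u_j)\big).$$
Let $\epsilon>0$ be small in terms of $b$, $\eta$, $K$ and $L$. By Lemma 2 we can choose $\delta$ so that $\|u_1\|_B\le\epsilon$. Then (4.2) and induction give
$$\|u_j\|_B\le2\epsilon,\qquad\|u_{j+1}-u_j\|_B\le2^{-j}\epsilon.$$
The limit $u$ solves (4.5) weakly. Put $\Psi(B)=B+d_B^*u$. This satisfies (b), and $u=0$ if $F_B^+=0$.

**Regularity.** Let $\zeta\ge0$ be smooth, and let $v$ be smooth and vanish on $\partial W$. Integrating $\int\zeta^{10}|\nabla v|^{10}$ by parts and applying Hölder's inequality gives
$$\|\zeta\nabla v\|_{10}^2\le C\|v\|_\infty\big(\|\zeta^2\nabla^2v\|_5+\|d\zeta\|_\infty\|\zeta\nabla v\|_{10}\big).\tag{4.6}$$
The principal part of $D_B$ does not depend on $B$. The $L^5$ Dirichlet estimate and interpolation therefore give
$$\|v\|_{W^{2,5}}\le C\|D_Bv\|_5+C(B)\|v\|_\infty,$$
where $C$ is independent of $B$, and $C(B)$ is controlled by $\|B\|_{C^1}$. Taking $\zeta=1$ in (4.6), we get
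$$\|u_{j+1}\|_{W^{2,5}}\le C\epsilon\|u_j\|_{W^{2,5}}+C(B).$$
For $C\epsilon\le\frac12$ the iterates are bounded in $W^{2,5}$, so $u\in W^{2,5}\subset C^{1,1/5}$. Schauder estimates for (4.5) show that $u$ is smooth on $W$. Each $C^m$ norm of $u$ is bounded locally uniformly in $B$.

Each $u_j$ depends continuously on $B$, and $u_j\to u$ in $C^0$ uniformly in $B$. So $u$ depends continuously on $B$ in $C^0$, and by interpolation in $C^\infty$. This proves (a).

**The interior estimate.** The norm $\|u\|_\infty$ is gauge invariant, so for (c) we may assume that $B=A$ on $L$. There $D_Au=-\mathcal N(u,u)$.

Choose $\zeta$ supported in $\operatorname{int}L$ and equal to $1$ near $K$. Put $Y=\|\zeta\nabla u\|_{10}$ and $Z=\|\zeta^2\nabla^2u\|_5$. The $L^5$ estimate for $\zeta^2u$, together with (4.6), gives
$$Z\le C_b(Y^2+Y+\epsilon),\qquad Y^2\le C\epsilon(Z+Y).$$
For small $\epsilon$ these imply $Y+Z\le C_b\epsilon$. Since $\|A\|_{C^{k+2}}\le b$, interior Schauder estimates now give $\|u\|_{C^{k+1}(K)}\le C_b\epsilon$. This proves (c). ∎

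## 5. Extension over a domain

**Proposition 4.** Let $K\subset\operatorname{int}L$ and $L\subset\operatorname{int}W$ be compact. Let $k\ge1$ and $\varepsilon>0$. Write $\mathcal A_L\subset\mathcal A(W)$ for the connections that are ASD on $L$.

(i) Let $\mathcal C\subset\mathcal A_L$ be compact, and let $L_0\subset L$ be Runge. There are a continuous map $\Phi:\mathcal C\to\mathcal Z(W)$ and a continuous family $g_q$ of gauge transformations near $L$, equal to $1$ near $L_0$, such that
$$\|\Phi A-A\|_p+\|g^*\Phi A-A\|_{C^k(K)}<\varepsilon\qquad(A\in\mathcal C).$$

(ii) If $L$ is Runge, there is a continuous retraction $\Phi:\mathcal A_L\to\mathcal Z(W)$ such that
$$\|\Phi A-A\|_p+\|\Phi A-A\|_{C^k(K)}<\varepsilon\qquad(A\in\mathcal A_L).$$

*Proof.* By (3.4), write $-F_A^+=\sum_\nu t_\nu(A)\xi_\nu$. Each $t_\nu(A)$ vanishes on $L$.

(i) Starting from $A$, apply Lemma 1 successively with $t_1(A),\dots,t_J(A)$ and tolerance $\delta$. This is possible because the outputs of each step are bounded in $C^1$. Call the result $B(A)$.

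The terms $t_\nu\xi_\nu$ cancel $F_A^+$. So $(A,B(A))$ is a $(b,C\delta)$-pair, where $b$ depends on $\mathcal C$ but, by Lemma 1(b), not on $\delta$. Near $L$ we have $B(A)=h^*A$, where $h$ is the product of the gauge transformations from the $J$ steps. For small $\delta$, Lemma 3 shows that $\Phi=\Psi\circ B$ and $g=h^{-1}$ have the required properties.

(ii) Put $\beta(A)=1+\|A\|_{C^{k+2}}$ and $\pi_m(A)=\max(0,1-|\beta(A)-m|)$ for $m\ge1$. The $\pi_m$ form a partition of unity on $\mathcal A_L$. Let $\delta_1\ge\delta_2\ge\cdots$ be positive numbers, to be chosen below.

We define continuous maps $B_m:\mathcal A_L\to\mathcal A(W)$, each bounded in $C^1$ on every set $\{\beta\le c\}$. Start with $B_0(A)=A$.

- Where $|\beta(A)-m|\le1$, obtain $B_m(A)$ from $B_{m-1}(A)$ by $J$ applications of Lemma 1. Use $L_0=L$, the functions $\pi_m(A)t_\nu(A)$, and tolerance $\delta_m$.
- Where $|\beta(A)-m|\ge1$, put $B_m(A)=B_{m-1}(A)$.

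By Lemma 1(d), the definitions agree on the overlap. The sequence $B_m$ is locally eventually constant, so its limit $B$ is continuous. We have $B(A)=A$ near $L$, and $B(A)=A$ everywhere if $A$ is ASD.

On $S_m=\{m\le\beta\le m+1\}$, only stages $m$ and $m+1$ have any effect, and $\pi_m+\pi_{m+1}=1$. So on $S_m$ we have $\|B(A)-A\|_p\le2J\delta_m$, and $(A,B(A))$ is a $(b_m,C\delta_m)$-pair. The number $b_m$ is independent of all the $\delta_j$.

We can therefore choose each $\delta_m$ so small that Lemma 3 applies on $S_m$ and gives the required estimate for $\Phi=\Psi\circ B$. By Lemma 3(a), $\Phi$ is well defined, fixes $\mathcal Z(W)$, and is continuous on each $S_m$. These sets form a locally finite closed cover, so $\Phi$ is continuous. ∎

## 6. Proofs of Theorem A and Corollary B

### Conclusions A(1) and A(2)

Choose disjoint compact neighbourhoods $L_i$ of the $K_i$, forming a locally finite collection, on which all $A_q$ are ASD. Put $L=\bigcup L_i$.

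There is an exhaustion of $X$ by Runge domains $M_n$ with $\partial M_n\cap L=\emptyset$. Indeed, given a compact connected set, add the finitely many $L_i$ that meet it. Take a smooth compact neighbourhood of this union that misses the other $L_i$. Keep the component containing the given set, and fill in the relatively compact components of its complement.

Let $W_n$ be $M_n$ together with a thin outer collar disjoint from $L$. We may assume that $W_n\subset\operatorname{int}M_{n+1}$. Choose $0\le\zeta_n\le1$ supported in $\operatorname{int}W_n$ and equal to $1$ near $M_n$. Sets $M_n$ and $W_n$ with $n\le0$ are empty.

We construct continuous families $A^n_q$ that are ASD on $M_n\cup L$ and equal to $A_q$ outside $W_n$. Start with $A^0=A$. Given $A^{n-1}$, apply Proposition 4(i) on $W_n$, with the triple $(K,L,L_0)$ there taken to be
$$\big(M_{n-2}\cup(K\cap M_n),\quad M_{n-1}\cup(L\cap M_n),\quad M_{n-1}\big).$$
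This gives $\Phi_n$ and $g_n$. Put
$$A^n=A^{n-1}+\zeta_n(\Phi_nA^{n-1}-A^{n-1}).$$
This family has the two inductive properties.

At stage $n$ we may take any $k\ge n$ and make the following quantities as small as we like, uniformly in $q$:

- $\|w(A^n-A^{n-1})\|_{L^p(X)}$;
- the $C^k$ norm of $A^n-A^{n-1}$ on $M_{n-2}\cup(K\cap M_{n-1})$;
- the $C^k$ norm of $g_n^*A^n-A$ on $K\cap(M_n\setminus M_{n-1})$.

With summable tolerances, $A^n_q$ converges in $C^\infty_{\rm loc}$, uniformly in $q$, to a family of ASD connections $B_q$ satisfying (2).

The compact sets $K\cap(M_n\setminus M_{n-1})$ have disjoint neighbourhoods. Define $g=g_n$ near the $n$-th of them. At stage $n$, take $k\ge k_i$ for the finitely many $K_i$ meeting $M_n$. The transformations $g_1,\dots,g_{n-1}$ are already fixed, and their derivatives are bounded uniformly in $q$. So we can choose the tolerance to make the error introduced on each $K_i\cap M_n$, measured after applying $g$, less than $2^{-n-1}\varepsilon_i$. This proves (1).

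### Conclusion A(3)

We first modify $A_q$ so that its energy on certain small balls records $q$. Choose points $z_n\in\partial M_n$. They lie outside $L$ and leave every compact set.

Near $z_n$ there is a real 1-form $\alpha$ with $d^+\alpha=0$, $\alpha(z_n)=0$ and $d\alpha(z_n)\ne0$. To see this, rescale a shrinking normal coordinate ball to unit size, so that its metric tends smoothly to the Euclidean one. Put $\alpha_0=y_0\,dy_1-y_2\,dy_3$, and solve the Dirichlet problem $d^+d^*v=-d^+\alpha_0$. The right side tends to zero smoothly, so $v\to0$ in $C^2$. For a small enough ball, take $\alpha_0+d^*v$ and subtract a constant form.

Tensor $\alpha$ with a non-zero element of $\mathfrak g$. Scale it to obtain an abelian ASD connection form $a_n$ with energy $1$ on the closed ball $D_n$ of radius $r_n$ about $z_n$. As $r_n\to0$, we have $|a_n|=O(r_n^{-1})$ on the ball of radius $2r_n$.

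Choose continuous functions $\phi_n:Q\to[1,2]$ that together separate points, with each function repeated infinitely often. Using a cut-off in the ball of radius $2r_n$, change $A_q$ so that it equals $\phi_n(q)a_n$ near $D_n$ in a local trivialization. The $p$-th power of the $L^p$ change is $O(r_n^{4-p})$. Choose the $r_n$ so that these balls are disjoint, locally finite and miss $L$, and so that the total weighted change is less than $\frac12$.

Now apply (1) and (2) to the modified family, with weight $2w$ and with the $D_n$ added to the collection $\{K_i\}$. With sufficiently small $C^1$ tolerances on the $D_n$, we get
$$\Big|\int_{D_n}|F_{B_q}|^2-\phi_n(q)^2\Big|<\frac1n.$$
Hence every $B_q$ has infinite energy. If $B_q$ and $B_{q'}$ are gauge equivalent outside a compact set, then $\phi_n(q)^2-\phi_n(q')^2\to0$. This forces $q=q'$. ∎

### Proof of Corollary B

On the $i$-th neck put $A'(\rho)=\psi A_i+(1-\psi)A_{i+1}$. Here $\psi$ passes from $1$ to $0$ in a thin shell about the middle sphere, disjoint from $K_i\cup K_{i+1}$. Elsewhere on $U_i$ put $A'(\rho)=A_i$.

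Connections on $E(\rho)$ correspond bijectively to connections on $E(\rho)/Z(G)$. This quotient bundle and its connection $A'$ depend only on $[\rho]$. Apply Theorem A to the group $G/Z(G)$, with $Q=(G/Z(G))^{\mathbb Z}$ and any metric in the conformal class. The gauge transformations in its proof lift to $E(\rho)$, since they are built from maps $\iota\circ H$ and $\iota$ lifts to $G$. This gives infinite energy, conclusion (1), and the "only if" part of (2).

Conversely, suppose that $\rho_i'=c_i\rho_i$ with $c_i$ central. Then $B(\rho)$ and $B(\rho')$ agree on each $E_i|_{U_i}$. As in [Ts1], central elements $\gamma_i$ with $\gamma_{i+1}=c_i\gamma_i$ define a gauge equivalence between them.

Finally, in radial gauge $|A_i|\le C_i|x|$, and the conformal factor on a neck is bounded in terms of $N$. So on the $i$-th neck, $A'-A_i$ and $A'-A_{i+1}$ are $O(\sqrt{\lambda_i})$, uniformly in $\rho$ and $\psi$. Choose the $\bar\lambda_i$ so that $\|A'-A_i\|_{L^p(U_i)}<\varepsilon_i/2$. Then (3) follows from A(2) with $w$ sufficiently large. ∎

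## 7. Proof of Theorem C

### The retraction

Choose an exhaustion by Runge domains $M_n\subset\operatorname{int}M_{n+1}$, with $M_n=\emptyset$ for $n\le0$. Let $\Phi_n$ be given by Proposition 4(ii) for $W=M_{n+1}$, $L=M_{n-1}$, $K=M_{n-2}$ and $k=n$. Let $0\le\zeta_n\le1$ equal $1$ near $M_n$ and have support in $\operatorname{int}M_{n+1}$.

If $A\in\mathcal A$ is ASD on $M_{n-1}$, put $\Pi_nA=A+\zeta_n(\Phi_nA-A)$. This connection is ASD on $M_n$, and it equals $A$ if $A$ is ASD on $M_{n+1}$. Choose the tolerances so that
$$\|w(\Pi_nA-A)\|_{L^p(X)}+\|\Pi_nA-A\|_{C^n(M_{n-2})}<2^{-n}.$$
Then $\Pi=\lim\Pi_n\circ\cdots\circ\Pi_1$ converges in every $C^m(M_m)$, uniformly on $\mathcal A$. It is a continuous retraction onto $\mathcal Z$ and satisfies (1). The linear homotopy from the identity to $\Pi$ is a strong deformation retraction.

If $A$ is ASD on $M_{n+2}$, then $\Pi_1,\dots,\Pi_{n+1}$ fix it. Hence in that case
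$$\|\Pi A-A\|_{C^n(M_n)}\le2^{-n}.\tag{7.1}$$

### The homeomorphism type

The space $\mathcal Z$ is a closed retract of a separable Fréchet space. So it is separable and completely metrizable, and by Dugundji's extension theorem it is an absolute retract.

Toruńczyk's theorem [To] says that such a space $Y$ is homeomorphic to $\ell^2$ if it has the following property. For every open cover $\mathcal U$ and every sequence of maps $f_j:[0,1]^{\mathbb N}\to Y$, there are maps $\mathcal U$-close to the $f_j$ whose images form a discrete family. Here *discrete* means that each point has a neighbourhood meeting at most one image.

It therefore suffices to find continuous maps $\Theta_j:\mathcal Z\to\mathcal Z$, $j\in\mathbb N$, that are $\mathcal U$-close to the identity and whose images form a discrete family. Use the metric
$$\mathbf d(A,A')=\sum_{n\ge1}2^{-n}\min\big(1,\|A-A'\|_{C^n(M_n)}\big).$$
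Let $\epsilon(A)$ be half the supremum of the radii $r\le1$ for which the $r$-ball about $A$ in $\mathcal Z$ lies in a member of $\mathcal U$. The function $\epsilon$ is positive and 1-Lipschitz. Put $\nu(A)=3-\log_2\epsilon(A)$.

Choose smooth $\operatorname{ad}P$-valued 1-forms $\alpha_n$, of $L^2$ norm $1$, supported in $\operatorname{int}M_{n+3}\setminus M_{n+2}$. Put $\Lambda_n(A)=\int\langle A-A^{\rm ref},\alpha_n\rangle$. Construct $\Pi$ with $w$ so large that
$$|\Lambda_n(\Pi A)-\Lambda_n(A)|<\tfrac14\quad\text{for all }n\text{ and all }A\in\mathcal A.$$
With $\sigma(s)=\max(0,\min(1,s))$, define
$$\Theta_j(A)=\Pi\Big(A+\sum_n\sigma(n-\nu(A))\,\big(j-\Lambda_n(A)\big)\,\alpha_n\Big).$$
The sum is locally finite on $X$, so $\Theta_j$ is continuous.

Let $n_0$ be the least integer greater than $\nu(A)$. The argument of $\Pi$ equals $A$ on $M_{n_0+2}$, so (7.1) gives
$$\mathbf d(\Theta_jA,A)\le2^{1-n_0}<\epsilon(A)/4.$$
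Thus $\Theta_j$ is $\mathcal U$-close to the identity. By construction we also have
$$|\Lambda_n(\Theta_jA)-j|<\tfrac14\quad\text{for }n\ge\nu(A)+1.\tag{7.2}$$

Given $B\in\mathcal Z$, fix an integer $n\ge\nu(B)+2$. Consider the neighbourhood
$$V=\{B':\ \mathbf d(B',B)<\epsilon(B)/4,\ \ |\Lambda_n(B')-\Lambda_n(B)|<\tfrac14\}.$$
If $\Theta_jA\in V$, then $\epsilon(B)\le\epsilon(A)+\epsilon(A)/4+\epsilon(B)/4$. Hence $\epsilon(A)\ge\epsilon(B)/2$, and so $n\ge\nu(A)+1$. By (7.2), $|j-\Lambda_n(B)|<\frac12$. At most one integer $j$ satisfies this, so the images form a discrete family. ∎

## 8. Limits on the exponent

**Theorems A and C fail for $p\ge2$.** If $B_n\to A$ in $L^2_{\rm loc}$, then $F^+_{B_n}\to F_A^+$ as distributions. So only ASD connections can be approximated in $L^2_{\rm loc}$ by ASD connections.

**Conclusion B(3) fails for $p\ge4$, however small the necks.** Take $G=SU(2)$ and let $X_0$ be a flat torus. Let every other $X_i$ be $S^4$, marked at the poles, with a fixed rotationally symmetric, conformally round metric that is flat near the poles. Let $A_1$ have charge one, and let all other $A_i$ be product connections. Then $X$ is conformally the flat torus minus two points. The connection $A'$ of Section 6 is flat outside a compact set, and $\int\operatorname{tr}F_{A'}^2=8\pi^2$.

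Suppose that $B=A'+a$ is ASD and that $\|B-A_i\|_{L^4(U_i)}\le\varepsilon$ for all $i$. Take compactly supported cut-offs $\zeta_n\to1$ whose derivatives are uniformly bounded and supported in fixed equatorial bands of $X_{\pm n}$. Multiply the identity
$$\operatorname{tr}F_B^2-\operatorname{tr}F_{A'}^2=d\operatorname{tr}\big(a\wedge(F_B+F_{A'})-\tfrac13a^3\big)$$
by $\zeta_n^2$ and integrate. For large $n$ this gives
$$\big|\,\|\zeta_nF_B\|_2^2-8\pi^2\big|\le C\big(\varepsilon\|\zeta_nF_B\|_2+\varepsilon^3\big).$$
Thus $B$ has energy $8\pi^2+O(\varepsilon)$.

By Uhlenbeck's theorem [Uh], a finite energy ASD connection extends across isolated punctures, possibly on a different bundle. For small $\varepsilon$ we obtain an instanton of charge one on a flat 4-torus. No such instanton exists [BvB]. This rules out $p=4$, and Hölder's inequality rules out $p>4$.

## References

[Ar] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957).

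[BvB] P. Braam and P. van Baal, *Nahm's transformation for instantons*, Comm. Math. Phys. 122 (1989).

[Do] S. K. Donaldson, *The approximation of instantons*, Geom. Funct. Anal. 3 (1993).

[DH] D. Duncan and I. Hambleton, *Existence of mASD connections on 4-manifolds with cylindrical ends*, Comm. Anal. Geom. 32 (2024).

[FU] D. Freed and K. Uhlenbeck, *Instantons and Four-Manifolds*, Springer, 1984.

[La] F. Lárusson, *Absolute neighbourhood retracts and spaces of holomorphic maps from Stein manifolds to Oka manifolds*, arXiv:1306.4390.

[MT1] S. Matsuo and M. Tsukamoto, *Instanton approximation, periodic ASD connections, and mean dimension*, arXiv:0909.1141.

[MT2] S. Matsuo and M. Tsukamoto, *Local mean dimension of ASD moduli spaces over the cylinder*, arXiv:1302.5977.

[Ta1] C. H. Taubes, *Self-dual connections on 4-manifolds with indefinite intersection matrix*, J. Differential Geom. 19 (1984).

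[Ta2] C. H. Taubes, *The stable topology of self-dual moduli spaces*, J. Differential Geom. 29 (1989).

[To] H. Toruńczyk, *Characterizing Hilbert space topology*, Fund. Math. 111 (1981); correction, Fund. Math. 125 (1985).

[Ts1] M. Tsukamoto, *Gluing an infinite number of instantons*, Nagoya Math. J. 188 (2007); arXiv:math/0508049.

[Ts2] M. Tsukamoto, *Gauge theory on infinite connected sum and mean dimension*, Math. Phys. Anal. Geom. 12 (2009).

[Ts3] M. Tsukamoto, *An open four-manifold having no instanton*, arXiv:1004.3394.

[Uh] K. Uhlenbeck, *Removable singularities in Yang–Mills fields*, Comm. Math. Phys. 83 (1982).
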